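\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Cotor}{\operatorname{Cotor}}
\newcommand{\Kos}{\operatorname{Kos}}
\newcommand{\Nil}{\mathcal{N}il}
\newcommand{\U}{\mathcal U}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\m}{\mathfrak m}
\newcommand{\ra}{\rightarrow}

\begin{document}

\title[Nilpotence and the Quillen complex]{Nilpotence in group cohomology and the depth of the Quillen complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
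We lower Kuhn's bound on the topological nilpotence degree $d_0(G)$ of the mod $p$ cohomology of a compact Lie group $G$. The saving is read off from the poset of elementary abelian subgroups, and comes from a new vanishing theorem for local cohomology. For an infinite family of $p$--groups the new bound is exact, and is about half of the bounds of Kuhn and Totaro. The theorem extends to all the higher invariants $d_k(G)$. In particular, the quadratic bound of Henn, Lannes, and Schwartz on $d_1(G)$ is replaced by a linear one. We also give a counterexample to Benson's Strong Regularity Conjecture.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime and $G$ a compact Lie group. All cohomology has coefficients in $\F_p$. For each $d\geq 0$, the homomorphisms $E\times C_G(E)\ra G$, with $E$ an elementary abelian $p$--subgroup, induce a ring map
$$ q_d: H^*(BG)\ra \prod_{E} H^*(BE)\otimes H^{\leq d}(BC_G(E)).$$
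Henn, Lannes, and Schwartz \cite{hls} proved that, for large $d$, this map identifies $H^*(BG)$ with an explicit subring of compatible families. Our subject is how large $d$ has to be.

Let $\U$ be the category of unstable modules over the Steenrod algebra, and $\Nil_d$ the localizing subcategory generated by $d$--fold suspensions.

\begin{defn}
For $M\in\U$ and $k\geq 0$, let $d_k(M)$ be the least $d\geq 0$ such that $\Ext^j_{\U}(N,M)=0$ for all $N\in \Nil_{d+1}$ and all $j\leq k$. Put $d_k(G)=d_k(H^*(BG))$.
\end{defn}

By \cite{hls}, $q_d$ is monic exactly when $d\geq d_0(G)$, and is an isomorphism onto the compatible families exactly when $d\geq d_1(G)$. The number $d_0(G)$ is the topological nilpotence degree, written $d^{\U}(G)$ by Kuhn \cite{kuhn}. Upper bounds for it give upper bounds for the nilpotence degree of the nilradical of $H^*(BG)$ \cite[Cor.~2.6]{kuhn}.

\subsection{A general bound on $d_k(G)$}

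\begin{notation}
The letters $E$ and $V$ always stand for elementary abelian $p$--groups. We write $r(G)$ for the $p$--rank of $G$, $C(G)$ for its largest central elementary abelian $p$--subgroup, and $c(G)$ for the rank of $C(G)$. The group $G$ is \emph{$p$--central} if $c(G)=r(G)$.
\end{notation}

Let $B(1)=H^*(B\Z/p)$, and for $a=2p^j$ let $B(a)\subset H^*(B\Z/p)$ be the polynomial subalgebra on a generator of degree $a$. In a suitable basis of $C(G)$, the image of $H^*(BG)\ra H^*(BC(G))$ is $B(a_1)\otimes\dots\otimes B(a_c)$, with $a_1\geq\dots\geq a_c$. Kuhn calls $[a_1,\dots,a_c]$ the \emph{type} of $G$, and sets $e(G)=\sum_i(a_i-1)$. His main theorem \cite[Thm.~1.5]{kuhn} is
\begin{equation}\label{kuhn bound}
\max_{r(E)=r(G)}\{e(C_G(E))-\dim C_G(E)\}\leq d_0(G)\leq \max_{E}\{e(C_G(E))-\dim C_G(E)\}.
\end{equation}

We improve this using the poset of elementary abelian subgroups studied by Quillen \cite{quillen poset}. For $V\leq G$, let $L(V)$ be the geometric realization of the poset of elementary abelian $p$--subgroups properly containing $V$. (When $\dim G>0$ the poset carries its natural topology: see \S\ref{general strata}.) As usual, $\tilde H^{-1}(\emptyset)=\F_p$.

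\begin{defn}
The \emph{Quillen depth} of $G$ is
$$\delta(G)=\min\{r(V)+j \ | \ C(G)\leq V\leq G,\ \tilde H^{j-1}(L(V))\neq 0\}.$$
\end{defn}

Thus $c(G)\leq\delta(G)\leq r(G)$, and $\delta(G)=c(G)$ only if $G$ is $p$--central. One has $\delta(G)=r(G)$ if $G$ is finite and its Quillen complex is Cohen--Macaulay over $\F_p$. The same holds if $G$ has a unique maximal elementary abelian $p$--subgroup, since each nonempty $L(V)$ is then a cone. If $V$ contains $E$, then $L(V)$ is the same in $C_G(E)$ as in $G$, and so
\begin{equation}\label{delta centralizer}
\delta(C_G(E))\geq\delta(G).
\end{equation}

\begin{defn}
If $G$ has type $[a_1,\dots,a_c]$ with $a_1\geq 2$, let
$$h_{2i}(G)=ia_1 \quad\text{and}\quad h_{2i+1}(G)=ia_1+\lceil a_1/p\rceil .$$
If $a_1=1$ or $c=0$, let $h_k(G)=0$ for all $k$. Put
$$ b_k(G)=e(G)-\dim G-\bigl(\delta(G)-c(G)\bigr)+h_k(G).$$
\end{defn}

\begin{thm}\label{main thm}
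For every compact Lie group $G$ and every $k\geq 0$,
$$\max_{E\text{ maximal}} b_k(C_G(E))\ \leq\ d_k(G)\ \leq\ \max_{E\leq G}\, b_k(C_G(E)).$$
\end{thm}

Since $h_0=0$, the case $k=0$ lowers each term of the upper bound in (\ref{kuhn bound}) by $\delta-c$ of the centralizer. Kuhn had obtained a saving of $1$ for each centralizer that is not $p$--central \cite[Thm.~2.22]{kuhn}. Heard \cite{heard} later extended the upper bound in (\ref{kuhn bound}) to a large class of Noetherian unstable algebras, but for finite groups the terms in his bound are still $e(C_G(E))$. For $k=1$, Theorem~\ref{main thm} extends to all compact Lie groups Kuhn's calculation of $d_1$ for finite $p$--central groups \cite{kuhn prim}.

\begin{cor}\label{rep cor}
If $G$ has a faithful complex representation of dimension $n$, then
$$ d_0(G)\leq 2n-\delta(G),\qquad d_1(G)\leq 2n+\lceil 2n/p\rceil-\delta(G),$$
and $d_k(G)\leq (k+2)n-\delta(G)$ for all $k$.
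\end{cor}

The weaker estimate $d_0(G)\leq 2n-c(G)$ was proposed in \cite{kuhn}, and for finite $p$--groups it is due to Totaro \cite[Chs.~12, 13]{totaro}. The only earlier general bounds on $d_1(G)$ that we know of are those of \cite{hls}, which are quadratic in $n$. For $Q_8$ the corollary gives $d_0\leq 3$ and $d_1\leq 5$, and for $SD_{16}$ it gives $d_0\leq 2$ and $d_1\leq 4$. All four are the true values \cite[II.4.6, II.4.7]{hls}.

The Quillen depth enters through local cohomology. Symonds \cite{symonds} showed that $H^{i,t}_{\m}(H^*(BG))=0$ for $t>-i-\dim G$. The next theorem is stronger whenever $i<\delta(G)$.

\begin{thm}\label{loc coh thm}
$H^{i,t}_{\m}(H^*(BG))=0$ for all $i$ and all $t>-\delta(G)-\dim G$.
\end{thm}

The closest earlier result is due to Cameron \cite{cameron}, who found vanishing of this kind for the Sylow subgroups of the symmetric groups $\Sigma_{p^n}$, when $i$ is near the rank.

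\subsection{Bounds for finite $p$--groups}

For a finite $p$--group $P$, Kuhn proved that $d_0(P)\leq e(P)$ \cite[Thm.~1.7]{kuhn}. Our bound can also be freed of centralizers.

\begin{thm}\label{p group thm}
If $P$ is a finite $p$--group, then $d_k(P)\leq b_k(P)$ for all $k$. In particular,
$$d_0(P)\leq e(P)-\bigl(\delta(P)-c(P)\bigr),$$
and $d_0(P)=e(P)$ if and only if $P$ is $p$--central.
\end{thm}

\begin{ex}\label{main ex}
For every prime $p$ and every power $n>1$ of $p$, there is a finite $p$--group $P\subset U(n)$ with
$$ c(P)=1,\qquad e(P)=2n-1,\qquad \delta(P)=n,\qquad d_0(P)=n.$$
The bounds of Kuhn and Totaro give $d_0(P)\leq 2n-1$, or $2n-2$ after using that $P$ is not $p$--central. Theorem~\ref{p group thm} gives the exact value. See \S\ref{example sec}.
\end{ex}

The Strong Regularity Conjecture, which originates in Benson's paper \cite{benson}, predicts a different sharpening of Symonds' theorem: if $G$ is finite, then $H^{i,-i}_{\m}(H^*(BG))=0$ for $i<r(G)$. (See \cite{cameron} for this formulation.) Green verified it for all groups of order less than $256$ \cite{green}. It fails at that order.

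\begin{thm}\label{counter thm}
There is a group $P$ of order $256$ and $2$--rank $6$ such that, at the prime $2$, $H^{5,-5}_{\m}(H^*(BP))\neq 0$.
\end{thm}

In particular, $\delta(G)$ cannot be replaced by $r(G)$ in Theorem~\ref{loc coh thm}.

Theorem~\ref{loc coh thm} is proved in \S\ref{vanishing sec}. We deduce Theorem~\ref{main thm} and Corollary~\ref{rep cor} in \S\ref{nilpotence sec}, and treat finite $p$--groups in \S\ref{p group sec}.

\section{Vanishing of local cohomology}\label{vanishing sec}

This section proves Theorem~\ref{loc coh thm}. Like Symonds, we let $G$ act on a flag manifold and apply Duflot's filtration. Symonds bounds the cohomology of each stratum by the dimension of the stratum, and we show that it stops earlier. There are three steps.
\begin{itemize}
\item Vanishing of the top cohomology groups of the strata gives vanishing of local cohomology. See (\ref{duflot estimate}).
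\item The strata for an elementary abelian group have such vanishing. See Lemma~\ref{abelian lem}.
\item The spaces $L(V)$ control the passage from these subgroups to $G$. See Proposition~\ref{strata prop}.
\end{itemize}

Let $M$ be a finitely generated module over a connected Noetherian graded commutative algebra with augmentation ideal $\m$. Put
$$\alpha(M)=\sup\{t\ |\ H^{i,t}_{\m}(M)\neq 0\text{ for some } i\}.$$
This is unchanged by restriction along a finite map of algebras. In a short exact sequence, $\alpha$ of any term is at most the maximum of $\alpha$ on the other two. The local cohomology of $H^*(BV)$ is concentrated in $i=r(V)$, and $\alpha(H^*(BV))=-r(V)$.

\subsection{Thin manifolds}

Our manifolds have no boundary, and may have components of different dimensions.

\begin{defn}
A manifold $Z$ is \emph{$j$--thin} if every component $Z'$ has $H^q(Z')=0$ for $q>\dim Z'-j$.
\end{defn}

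By Poincar\'e duality, an orientable $Z$ is $j$--thin if and only if $H^q_c(Z)=0$ for $q<j$.

\begin{lem}\label{quotient lem}
Let a compact Lie group $W$ act smoothly and freely on $Z$. If $Z$ is $j$--thin, so is $Z/W$. The converse holds when $W$ is a finite $p$--group.
\end{lem}

\begin{proof}
We may assume that $Z/W$ is connected. Let $\pi=\pi_0(W)$. Each finite dimensional $\F_p[\pi]$--module defines a local system on $Z/W$. Let $a$ be the largest degree in which one of these systems has nonzero cohomology. Then $H^a(Z/W;-)$ is right exact on such modules, so $H^a(Z/W;\F_p[\pi])\neq 0$.

The coefficient systems in the Serre spectral sequence of $Z\ra Z/W$ are of this kind, and the top one is $H^{\dim W}(W)\simeq\F_p[\pi]$. Hence the top degree of $H^*(Z)$ is $a+\dim W$. The top degree of $H^*(Z/W)$ is at most $a$. It equals $a$ if $\pi$ is a $p$--group, as every module then has trivial composition factors.
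\end{proof}

\subsection{The Duflot filtration}

Let an elementary abelian $p$--group $S$ act smoothly on a closed connected manifold $Y$, and let $Y_i$ be the set of points whose stabilizer has rank $i$. Duflot's theorem \cite{duflot} (see also \cite{symonds, cameron}) provides a finite filtration by $H^*(BS)$--submodules
$$H^*_S(Y)=M_0\supseteq M_1\supseteq\cdots,\qquad M_i/M_{i+1}\simeq\bigoplus_Z\Sigma^{\dim Y-\dim Z}H^*_S(Z),$$
ending at zero. Here $Z$ runs over the preimages in $Y_i$ of the components of $Y_i/S$. If $V$ is the stabilizer of the points of $Z$, then $H^*_S(Z)\simeq H^*(BV)\otimes H^*(Z/S)$, so $\alpha(H^*_S(Z))$ is the top degree of $H^*(Z/S)$ minus $i$. Consequently
\begin{equation}\label{duflot estimate}
Y_i/S\text{ is $j$--thin}\quad\Longrightarrow\quad \alpha(M_i/M_{i+1})\leq\dim Y-i-j.
\end{equation}

\subsection{Strata for elementary abelian groups}

Embed $G$ in a unitary group, and let $U$ be the centralizer of $C(G)$ there. Then $U$ is a product of unitary groups containing $G$. Let $S$ consist of the elements of order dividing $p$ in a maximal torus of $U$, and put $F=U/S$. The stabilizer $G_x$ of any $x\in F$ is elementary abelian and contains $C(G)$. We use two standard facts.

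First, $F$ is a closed connected orientable manifold, and for every closed subgroup $K\leq U$ there is an isomorphism of $H^*(BK)$--modules
\begin{equation}\label{leray hirsch}
H^*_K(F)\simeq H^*(BK)\otimes H^*(F).
\end{equation}
See \cite[\S 6]{quillen}.

Second, for $E\leq U$, each component of $F^E$ is a manifold of the same kind, with $U$ replaced by the product of unitary groups $C_U(E)$. Indeed, $uS\in F^E$ determines the homomorphism $E\ra S$, $g\mapsto u^{-1}gu$. This is a locally constant function of $uS$, and its level sets are the orbits $C_U(E)/uSu^{-1}$.

For $E\leq K\leq U$, let
$$F(E,K)=\{x\in F\ |\ K_x=E\}.$$
By the slice theorem this is open in $F^E$, so it is an orientable manifold.

The next lemma is a form of the exactness of the Atiyah--Bredon sequence; compare \cite{bredon, afp}. We derive it from (\ref{duflot estimate}).

\begin{lem}\label{abelian lem}
If $E\leq V\leq U$, then $F(E,V)$ is $(r(V)-r(E))$--thin.
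\end{lem}

\begin{proof}
We use induction on $m=r(V)-r(E)$, the case $m=0$ being trivial. Let $m>0$, write $V=E\times W$, and let $Y$ be a component of $F^E$. The group $W\leq C_U(E)$ acts on $Y$, and we consider the Duflot filtration of $M_0=H^*_W(Y)$.

The stratum $Y_i$ is the disjoint union of the manifolds $Y\cap F(E\times W',V)$, for $W'\leq W$ of rank $i$. For $i\geq 1$, induction and Lemma~\ref{quotient lem} show that $Y_i/W$ is $(m-i)$--thin. So $\alpha(M_1)\leq\dim Y-m$ by (\ref{duflot estimate}).

By (\ref{leray hirsch}) applied to $Y$, the module $M_0$ is free over $H^*(BW)$, and so $H^0_{\m}(M_0)=0$. Thus the finite dimensional module $M_0/M_1=H^*(Y_0/W)$ injects into $H^1_{\m}(M_1)$. It follows that $Y_0/W$ is $m$--thin. By Lemma~\ref{quotient lem}, so is $Y_0=Y\cap F(E,V)$.
\end{proof}

\subsection{Strata for general groups}\label{general strata}

Let $\A_m$ be the set of elementary abelian $p$--subgroups of $G$ of rank $m$, with the Hausdorff metric. It is a finite union of conjugacy classes \cite{quillen}, and so is compact. Let $\bar L(V)$ be the closed subspace of the join $\A_0*\dots*\A_{r(G)}$ consisting of the points $\sum t_mV_m$ for which the $V_m$ with $t_m>0$ form a chain of subgroups containing $V$. The space $L(V)$ is the subspace where these subgroups contain $V$ properly, and $\bar L(V)$ is the cone on $L(V)$.

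We use sheaf cohomology for these spaces. If $V\geq C(G)$, then
\begin{equation}\label{cone}
H^j_c(\bar L(V)-L(V))=\tilde H^{j-1}(L(V))=0\quad\text{for } j<\delta(G)-r(V).
\end{equation}
We also need the following consequence of the Leray spectral sequence with compact supports. If all fibers of a map $X\ra X'$ of locally compact Hausdorff spaces have $H^q_c=0$ for $q<j$, then so does $X$.

\begin{prop}\label{strata prop}
If $C(G)\leq E\leq G$, then $F(E,G)$ is $(\delta(G)-r(E))$--thin.
\end{prop}

\begin{proof}
For $t\in\bar L(E)$, let $V(t)$ be the smallest member of the chain supporting $t$. We will compute in two ways the compactly supported cohomology of
$$\Omega=\{(x,t)\in F^E\times\bar L(E)\ |\ V(t)\cap G_x=E\}.$$

First we check that $\Omega$ is open, and hence locally compact. Suppose that points $(x_n,t_n)\notin\Omega$ converge to $(x,t)$. Choose $g_n\in V(t_n)-E$ fixing $x_n$. We may assume that $g_n\ra g$. For large $n$, the chain supporting $t_n$ has a member $V_n$ of the same rank as $V(t)$, and $V_n\ra V(t)$. As $g_n\in V_n$, we get $g\in V(t)\cap G_x$. If $g$ were in $E$, the $g^{-1}g_n$ would be elements of order $p$ tending to $1$, which is impossible in a Lie group. So $(x,t)\notin\Omega$.

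Now project $\Omega$ to $F^E$. The fiber over $x$ is the complement in $\bar L(E)$ of
$$\bigcup_{E<V\leq G_x}\bar L(V).$$
If $G_x\neq E$, this is the union of a nonempty finite family of compact cones. The family is closed under intersection, since $\bar L(V)\cap\bar L(V')=\bar L(VV')$. So the union is acyclic by Mayer--Vietoris, and the fiber has $H^*_c=0$. Hence the closed subset of $\Omega$ lying over $F^E-F(E,G)$ has $H^*_c=0$. Its complement is $F(E,G)\times\bar L(E)$, and therefore
$$H^*_c(\Omega)\simeq H^*_c(F(E,G)).$$

Next filter $\Omega$ by the open subsets on which $r(V(t))\leq m$. The layer $\Omega_m$ on which $r(V(t))=m$ maps continuously to $\A_m$ by $(x,t)\mapsto V(t)$. The fiber over $V$ is empty unless $V\geq E$, and in that case it is
$$F(E,V)\times(\bar L(V)-L(V)).$$
By Lemma~\ref{abelian lem}, (\ref{cone}), and the K\"unneth formula, this has $H^q_c=0$ for
$$q<\bigl(r(V)-r(E)\bigr)+\bigl(\delta(G)-r(V)\bigr)=\delta(G)-r(E).$$
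The same vanishing then holds for each $\Omega_m$, for $\Omega$, and for $F(E,G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{loc coh thm}]
Let $S$ act on $Y=G\backslash U$. The rings $H^*_S(Y)$ and $H^*_G(F)$ both equal $H^*_{G\times S}(U)$, which is finite over $H^*(BS)$ and over $H^*(BG)$. So (\ref{leray hirsch}) gives
$$\alpha(H^*_S(Y))=\alpha(H^*(BG))+\dim U.$$

Under $Y/S=G\backslash F$, the space $Y_i/S$ corresponds to the disjoint union of the quotients of the $F(E,G)$ by the free actions of the groups $N_G(E)/E$. Here $E$ runs over the conjugacy classes of rank $i$ containing $C(G)$. By Proposition~\ref{strata prop} and Lemma~\ref{quotient lem}, $Y_i/S$ is $(\delta(G)-i)$--thin. Now (\ref{duflot estimate}) gives
$$\alpha(H^*_S(Y))\leq\dim U-\dim G-\delta(G),$$
and so $\alpha(H^*(BG))\leq-\delta(G)-\dim G$.
\end{proof}

\section{From local cohomology to nilpotence}\label{nilpotence sec}

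For $k=0$, the upper bound in Theorem~\ref{main thm} now follows from Kuhn's analysis of central essential cohomology \cite[\S 2]{kuhn}. To reach all $k$, we construct a derived version of his module of primitives. Its degrees are bounded using local cohomology (Proposition~\ref{derived prop}), and they determine $d_k$ (Theorem~\ref{formula thm}).

In \S\S\ref{type sec}--\ref{derived sec}, $E$ is a \emph{central} elementary abelian subgroup of $G$. We write $R=H^*(BG)$ and $\Gamma=H^*(BE)$, and let $B$ and $J$ be the image and kernel of the restriction $R\ra\Gamma$.

\subsection{Types}\label{type sec}

The algebra $B$ is a sub-Hopf algebra of $\Gamma$, closed under the Bockstein, over which $\Gamma$ is finite. So $E$ has a basis $z_1,\dots,z_m$ for which
$$B=B(a_1)\otimes\dots\otimes B(a_m),\qquad a_1\geq\dots\geq a_m.$$
See \cite{broto henn} and \cite[\S 2.5]{kuhn prim}. Put $s(G,E)=\sum_i a_i$, and define $h_k(G,E)$ from $a_1$ as in the introduction. We abbreviate
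$$s(G)=s(G,C(G))=e(G)+c(G),$$
so that $b_k(G)=s(G)+h_k(G)-\delta(G)-\dim G$. The local cohomology of $B$ is concentrated in cohomological degree $m$, and $\alpha(B)=-s(G,E)$.

For a central element $z$ of order $p$, let $a_G(z)$ be the least positive degree in which $R\ra H^*(B\langle z\rangle)$ is nonzero. The image of this map is then $B(a_G(z))$. Let $a_G$ take the value $\infty$ on the identity. In additive notation, $a_G(\sum\lambda_iz_i)=\min\{a_i\ |\ \lambda_i\neq 0\}$. So
$$E[t]=\{z\in E\ |\ a_G(z)\geq t\}$$
is the span of the $z_i$ with $a_i\geq t$, and
\begin{equation}\label{flag formula}
s(G,E)=\sum_{t\geq 1}r(E[t]),\qquad a_1=\max\{t\ |\ E[t]\neq 0\}.
\end{equation}
In particular $s(G,E)\leq s(G)$ and $h_k(G,E)\leq h_k(G)$. Also, $\sum_z a_G(z)\leq s(G)$ whenever $z$ runs over a linearly independent subset of $C(G)$.

The next lemma is the inequality of \cite[Conj.~1.11]{kuhn}. The proof is the Euler class argument used for finite $p$--groups by Kuhn and by Totaro \cite{totaro}.

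\begin{lem}\label{euler lem}
If $G\leq U(n)$, then $s(G)\leq 2n$.
\end{lem}

\begin{proof}
Among the characters of $C=C(G)$ occurring in $\mathbb C^n$, choose a basis $\chi_1,\dots,\chi_c$ of the character group. Let $n_i$ be the multiplicity of $\chi_i$. As $C$ is central, the $\chi_i$--eigenspace is a representation of $G$, and its top Chern class restricts to $c_1(\chi_i)^{n_i}$. Hence $\chi_i$ is trivial on $C[t]$ when $t>2n_i$. So $r(C[t])$ is at most the number of $i$ with $2n_i\geq t$, and (\ref{flag formula}) gives $s(G)\leq\sum_i 2n_i\leq 2n$.
\end{proof}

\begin{lem}\label{cotor lem}
$\Cotor^k_\Gamma(\F_p,B)$ vanishes in degrees above $h_k(G,E)$. If $a_1\geq 2$, it is nonzero in that degree, and $h_k(G,E)$ is strictly increasing in $k$.
\end{lem}

\begin{proof}
By change of rings, this is the cohomology of the algebra dual to $\Gamma\otimes_B\F_p$. That algebra is a tensor product of exterior and truncated polynomial algebras, so its cohomology is a tensor product of polynomial and exterior algebras. Each $a_i\geq 2$ contributes the following generators. If $p=2$, there are polynomial generators of bidegree $(1,2^l)$ for $2^l<a_i$. If $p$ is odd, there is a polynomial generator of bidegree $(1,1)$ and, for each $2p^l<a_i$, an exterior generator of bidegree $(1,2p^l)$ and a polynomial generator of bidegree $(2,2p^{l+1})$.

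Suppose $a_1\geq 2$. The generators of cohomological degree $1$ have internal degree at most $\lceil a_1/p\rceil\leq a_1/2$, and those of cohomological degree $2$ have internal degree at most $a_1$. There is a generator of bidegree $(1,\lceil a_1/p\rceil)$ and a nonzerodivisor of bidegree $(2,a_1)$. The lemma follows.
\end{proof}

\subsection{Hopf modules}

Multiplication $E\times G\ra G$ makes $R$ a $\Gamma$--comodule algebra. By a \emph{Hopf module} for $(G,E)$ we mean a finitely generated graded $R$--module $M$ with a coaction $\Delta:M\ra\Gamma\otimes M$ such that $\Delta(fx)=\Delta(f)\Delta(x)$ for $f\in R$ and $x\in M$. Examples are $R$, $J$, $B$, and $H^*(BV)$ for $E\leq V\leq G$.

An element $x$ is \emph{primitive} if $\Delta(x)=1\otimes x$. Elements of lowest degree in a comodule are primitive. Call $M$ \emph{torsion} if it is killed by a power of $J$.

\begin{lem}\label{torsion lem}
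Let $X$ be a nonzero torsion Hopf module.

\noindent{\bf (a)} $X$ contains a nonzero primitive $x$ with $Jx=0$. Any such $x$ generates a Hopf submodule isomorphic to $\Sigma^{|x|}B$.

\noindent{\bf (b)} $X$ has a finite filtration with quotients $\Sigma^nB$, where $n\leq\alpha(X)+s(G,E)$. Its local cohomology is concentrated in cohomological degree $r(E)$.
\end{lem}

\begin{proof}
For (a), take $x$ of lowest degree in the last nonzero Hopf submodule $J^iX$. For any $x$ as in the statement, $b\mapsto bx$ is a map of Hopf modules $\Sigma^{|x|}B\ra X$. The only primitives in the comodule $B$ are the constants. So the kernel has no nonzero primitives, and is zero.

Since $X$ is Noetherian, repeated use of (a) gives a finite filtration with quotients $\Sigma^nB$. These all have local cohomology in the single cohomological degree $r(E)$. Hence so does $X$, and $\alpha(X)$ is the largest of the numbers $n-s(G,E)$.
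\end{proof}

\subsection{Derived primitives}\label{derived sec}

If $E\leq V\leq G$, the primitives in $H^*(BV)$ form the subalgebra $H^*(B(V/E))$. Let $\theta=(\theta_1,\dots,\theta_l)$ be a sequence of primitives in $R$ of positive even degree; these necessarily lie in $J$. Call $\theta$ \emph{admissible} if $H^*(B(V/E))/(\theta)$ is finite dimensional for every such $V$. The inflated Chern classes of a faithful representation of $G/E$ are admissible. If $E$ is maximal, so is the empty sequence.

If $\theta$ is admissible, then $(\theta)$ contains a power of $J$. To see this, let $\mathfrak p$ be a homogeneous prime containing $\theta$. By Quillen's theorem \cite{quillen}, $\mathfrak p$ is the preimage of a prime $\mathfrak q$ of some $H^*(BV)$, and we may enlarge $V$ to contain $E$. Then $\mathfrak q$ contains $\tilde H^*(B(V/E))$, which generates the kernel of $H^*(BV)\ra\Gamma$. So $\mathfrak p\supseteq J$.

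Fix an admissible $\theta$. Let $\Kos^\bullet(M)$ be the Koszul cochain complex of $\theta$ on $M$, graded so that the differential preserves internal degree:
$$\Kos^i(M)=\bigoplus_{u_1<\dots<u_i}\Sigma^{-|\theta_{u_1}|-\dots-|\theta_{u_i}|}M.$$
Because the $\theta_u$ are primitive, this is a complex of Hopf modules when $M$ is a Hopf module.

\begin{defn}
Let $D^j(M)$ be the $j$th cohomology group of the total complex obtained by applying the cobar construction for $\Gamma$ to $\Kos^\bullet(M)$.
\end{defn}

Each $D^j(M)$ is a graded vector space, and $D^0(M)$ consists of the primitives killed by $\theta$. Short exact sequences of Hopf modules give long exact sequences. There is a first quadrant spectral sequence
\begin{equation}\label{ss}
\Cotor^u_\Gamma(\F_p,H^i\Kos^\bullet(M))\Longrightarrow D^{u+i}(M).
\end{equation}

\begin{prop}\label{derived prop}
{\bf (a)} $D^j(M)$ vanishes in degrees above $\alpha(M)+s(G,E)+h_j(G,E)$.

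\noindent{\bf (b)} If $E\leq V\leq G$, then $D^j(H^*(BV))$ vanishes in positive degrees for all $j$.
\end{prop}

\begin{proof}
We start with an observation about the Koszul complex of any finitely generated module $M$. Suppose that the modules $X^i=H^i\Kos^\bullet(M)$ all have local cohomology concentrated in one and the same cohomological degree $m$. Then $\alpha(X^i)\leq\alpha(M)$. Indeed, one spectral sequence for the local hypercohomology of $\Kos^\bullet(M)$ collapses to the groups $H^m_{\m}(X^i)$. The other starts from the groups $H^*_{\m}(\Kos^i(M))$, which vanish in internal degrees above $\alpha(M)$.

In (a), the $X^i$ are killed by $\theta$, and so are torsion Hopf modules. By Lemma~\ref{torsion lem}(b) and the observation, they are filtered by modules $\Sigma^nB$ with $n\leq\alpha(M)+s(G,E)$. Now apply Lemma~\ref{cotor lem} and (\ref{ss}).

In (b), let $M'=H^*(B(V/E))$. A splitting $V\simeq E\times V/E$ identifies $\Kos^\bullet(H^*(BV))$ with the complex of cofree comodules $\Gamma\otimes\Kos^\bullet(M')$. Thus $D^j(H^*(BV))=H^j\Kos^\bullet(M')$. These groups are finite dimensional since $\theta$ is admissible. By the observation with $m=0$, they vanish above degree $\alpha(M')\leq 0$.
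\end{proof}

\subsection{A formula for $d_k$}\label{formula sec}

From now on $E$ need not be central. Let $R_{fg}$--$\U$ be the category of finitely generated $R$--modules with a compatible unstable action of the Steenrod algebra. Lannes' functor $T_E$ is left adjoint to $H^*(BE)\otimes-$ on $\U$. It is exact and commutes with tensor products \cite{lannes}. For $M\in R_{fg}$--$\U$ and $E\leq G$, let $M_E$ be the component of $T_EM$ belonging to the restriction map $R\ra H^*(BE)$. We use the following facts from \cite{lannes}, \cite[Part I]{hls}, and \cite[\S 1]{henn}; see also \cite{heard}.

\begin{itemize}
\item[(T1)] $R_E=H^*(BC_G(E))$, and $M\mapsto M_E$ is an exact functor to Hopf modules for $(C_G(E),E)$. If $E$ is trivial, then $M_E=M$.
\item[(T2)] For $V\leq G$, $H^*(BV)_E$ is the product of the Hopf modules $H^*(B(g^{-1}Vg))$, over the cosets $gC_G(E)$ with $gEg^{-1}\leq V$.
\item[(T3)] The units of the adjunctions give a map in $R_{fg}$--$\U$
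$$q_d:M\ra I_d(M)=\prod_E H^*(BE)\otimes M_E^{\leq d},$$
where $E$ runs over conjugacy classes, and $R$ acts through $E\times C_G(E)\ra G$. This map is monic for large $d$.
\end{itemize}

Two remarks follow directly. Filtering $M_E^{\leq d}$ by degree shows that $I_d(M)$ has a finite filtration in $R_{fg}$--$\U$ with quotients $\Sigma^iH^*(BV)$, where $i\leq d$ and $M_V$ is nonzero in degree $i$. By adjunction and exactness, if $N=\ker q_d$, then every $N_E$ vanishes in degrees $\leq d$.

For each $E$, choose any admissible sequence for $(C_G(E),E)$, so that $D^j(M_E)$ is defined.

\begin{lem}\label{acyclic lem}
Let $I=I_d(M)$. For all $j$, $\Ext^j_{\U}(N,I)=0$ when $N\in\Nil_{d+1}$, and $D^j(I_E)$ vanishes in degrees above $d$.
\end{lem}

\begin{proof}
It suffices to treat $\Sigma^iH^*(BV)$ with $i\leq d$ in place of $I$. The second claim then follows from (T2) and Proposition~\ref{derived prop}(b). For the first,
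$$\Ext^j_{\U}(N,\Sigma^iH^*(BV))\simeq\Ext^j_{\U}(T_VN,\Sigma^i\F_p).$$
The module $T_VN$ vanishes in degrees $\leq d$ \cite[Prop.~6.1.1]{schwartz}. So it has a projective resolution that vanishes in those degrees, and the group is zero.
\end{proof}

\begin{lem}\label{monic lem}
For $M\in R_{fg}$--$\U$ and $d\geq 0$, the following are equivalent.
\begin{itemize}
\item[(i)] $q_d:M\ra I_d(M)$ is monic.
\item[(ii)] $\Hom_{\U}(N,M)=0$ for all $N\in\Nil_{d+1}$.
\item[(iii)] $D^0(M_E)$ vanishes in degrees above $d$, for all $E$.
\end{itemize}
\end{lem}

\begin{proof}
By Lemma~\ref{acyclic lem}, (i) implies (ii) and (iii).

Suppose that $N=\ker q_d$ is nonzero. By (T3) and the remarks after it, $N$ embeds in a module with a finite filtration whose quotients are $\Sigma^iH^*(BV)$, with $i>d$ and $N_V\neq 0$. So $N\in\Nil_{d+1}$, and (ii) fails.

Choose $E$ of largest rank with $N_E\neq 0$. The groups $V$ in the filtration have $r(V)\leq r(E)$. By (T2), $N_E$ therefore embeds in a Hopf module finitely filtered by suspensions of $H^*(BE)$, and so is torsion. Lemma~\ref{torsion lem}(a) gives a nonzero element of $D^0(N_E)\subseteq D^0(M_E)$. Its degree exceeds $d$, so (iii) fails.
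\end{proof}

\begin{thm}\label{formula thm}
Let $M\in R_{fg}$--$\U$ and $d\geq 0$. Then $d_k(M)\leq d$ if and only if $D^j(M_E)$ vanishes in degrees above $d$, for all $j\leq k$ and all $E\leq G$.
\end{thm}

\begin{proof}
Put $M(0)=M$, and let $M(j+1)$ be the cokernel of $q_d:M(j)\ra I_d(M(j))$. Suppose that $q_d$ is monic on $M(0),\dots,M(j-1)$. Dimension shifting with Lemma~\ref{acyclic lem} gives
\begin{align*}
\Ext^j_{\U}(N,M)&\simeq\Hom_{\U}(N,M(j))&&\text{for } N\in\Nil_{d+1},\\
D^j(M_E)&\simeq D^0(M(j)_E)&&\text{in degrees above } d.
\end{align*}
By Lemma~\ref{monic lem} and induction on $k$, each of the two conditions in the theorem holds if and only if $q_d$ is monic on $M(0),\dots,M(k)$.
\end{proof}

\subsection{Proofs of Theorem~\ref{main thm} and Corollary~\ref{rep cor}}

\begin{proof}[Proof of Theorem~\ref{main thm}]
We begin with the lower bound. Let $E$ be maximal and $K=C_G(E)$. Then $K$ is $p$--central with $C(K)=E$. So $b_k(K)=t+h_k(K)$, where $t=e(K)-\dim K$. Use the empty admissible sequence for $(K,E)$, so that $D^j=\Cotor^j_\Gamma(\F_p,-)$ and all Hopf modules are torsion. By Theorem~\ref{formula thm}, it is enough to find $j\leq k$ such that $D^j(H^*(BK))$ is nonzero in degree $t+h_k(K)$.

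Kuhn shows that, for $p$--central $K$, the largest degree of a nonzero primitive $x\in H^*(BK)$ is $t$ \cite[Thm.~2.22]{kuhn}. In particular $t\geq 0$, and we are done if $h_k(K)=0$.

Otherwise $k\geq 1$ and $a_1\geq 2$. With $J$ and $B$ taken for $(K,E)$, the subcomodule $Jx$ lies in degrees above $t$. It thus has no nonzero primitives, and is zero. Lemma~\ref{torsion lem}(a) gives an exact sequence of Hopf modules
$$0\ra\Sigma^tB\ra H^*(BK)\ra X\ra 0.$$
We have $\alpha(\Sigma^tB)=t-s(K)$, and $\alpha(H^*(BK))\leq t-s(K)$ by Theorem~\ref{loc coh thm}. So $\alpha(X)\leq t-s(K)$. By Proposition~\ref{derived prop}(a), $D^{k-1}(X)$ vanishes above degree $t+h_{k-1}(K)$, which is less than $t+h_k(K)$. Thus $D^k(\Sigma^tB)\ra D^k(H^*(BK))$ is monic in degree $t+h_k(K)$. Its source is nonzero there by Lemma~\ref{cotor lem}.

For the upper bound, let $E$ be arbitrary and $K=C_G(E)$. By Proposition~\ref{derived prop}(a) and Theorem~\ref{loc coh thm}, for $j\leq k$ the group $D^j(R_E)$ vanishes above degree
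$$-\delta(K)-\dim K+s(K,E)+h_j(K,E)\leq b_k(K).$$
We saw above that $\max_E b_k(C_G(E))\geq 0$, so Theorem~\ref{formula thm} applies with this value of $d$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{rep cor}]
Each $K=C_G(E)$ embeds in $U(n)$, so its type satisfies $a_1\leq s(K)\leq 2n$ by Lemma~\ref{euler lem}. Hence $h_1(K)\leq\lceil 2n/p\rceil$ and $h_k(K)\leq kn$. Now use (\ref{delta centralizer}) and Theorem~\ref{main thm}.
\end{proof}

\section{Results for finite $p$--groups}\label{p group sec}

\subsection{Proof of Theorem~\ref{p group thm}}

Kuhn's monotonicity theorem says that $e(Q)\leq e(P)$ for $p$--groups $Q\leq P$. We need the same statement for $s=e+c$. It is implicit in his argument \cite[\S 4]{kuhn}. The proof below is a shorter, dual form of that argument, which needs invariant theory in only two variables.

\begin{prop}\label{monotone prop}
If $Q\leq P$ are finite $p$--groups, then $s(Q)\leq s(P)$ and $h_k(Q)\leq h_k(P)$.
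\end{prop}

\begin{proof}[Proof of Theorem~\ref{p group thm}, assuming Proposition~\ref{monotone prop}]
The proposition and (\ref{delta centralizer}) give $b_k(C_P(E))\leq b_k(P)$ for every $E$. So $d_k(P)\leq b_k(P)$ by Theorem~\ref{main thm}. If $P$ is $p$--central, the lower bound in that theorem gives $d_0(P)=e(P)$. If not, then $\delta(P)>c(P)$, and $d_0(P)<e(P)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{monotone prop}]
We may assume that $Q$ is normal of index $p$. Choose $\sigma\in P-Q$, write $C=C(Q)$ additively, and let $\tau=\sigma-1$ act on $C$. Then $\tau^p=0$. Put
$$Z=\ker\tau\leq C(P),\qquad Z'=Z\cap\tau C.$$
Restriction from $P$ factors through $Q$, so $a_P(z)\geq a_Q(z)$ for $z\in Z$. We claim that
\begin{equation}\label{jump}
a_P(z)\geq p\,a_Q(z)\quad\text{for } 0\neq z\in Z'.
\end{equation}

Write $z=\tau w$. Modulo nilpotents, $H^*(B\langle w,z\rangle)$ is $\F_p[x,y]$, with $x,y$ dual to $w,z$. The element $\sigma$ fixes $x$ and sends $y$ to $y+x$. Let $q$ be the least power of $p$ with $q|y|\geq a_Q(z)$. By \S\ref{type sec}, the image of $H^*(BQ)$ in $\F_p[x,y]$ is generated by elements $\ell^{p^i}$ with $\ell$ linear. If $p^i<q$, such an element vanishes on $z$, so $\ell$ is a multiple of $x$. Thus this image lies in $\F_p[x,y^q]$.

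The image of $H^*(BP)$ therefore lies in
$$\F_p[x,y^q]^\sigma=\F_p[x,\ y^{pq}-x^{(p-1)q}y^q].$$
(For this equality, divide by the second generator, and note that an invariant of degree less than $p$ in $y^q$ does not involve $y$.) Setting $x=0$, we find that $B(a_P(z))$ maps into $\F_p[y^{pq}]$ modulo nilpotents. Hence $a_P(z)\geq pq|y|$, which proves (\ref{jump}).

The subgroups $C[t]=\{z\in C\ |\ a_Q(z)\geq t\}$ are $\sigma$--invariant. The subgroup $\tau C[t]$ is killed by $\tau^{p-1}$, and the kernel of $\tau$ on it lies in $Z'\cap C[t]$. Therefore
$$r(C[t])=r(Z\cap C[t])+r(\tau C[t])\leq r(Z\cap C[t])+(p-1)\,r(Z'\cap C[t]).$$
Choose a basis $\mathcal B$ of $Z$ such that $Z'$ and all terms of the flag $Z\cap C[t]$ are spanned by subsets of $\mathcal B$. Summing over $t$, and using (\ref{flag formula}) and (\ref{jump}), we get
$$s(Q)\leq\sum_{z\in\mathcal B-Z'}a_Q(z)+p\sum_{z\in\mathcal B\cap Z'}a_Q(z)\leq\sum_{z\in\mathcal B}a_P(z)\leq s(P).$$

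Finally, if $C[t]\neq 0$ then $Z\cap C[t]\neq 0$. So the first entry in the type of $Q$ is at most that of $P$, and $h_k(Q)\leq h_k(P)$.
\end{proof}

\subsection{The groups of Example~\ref{main ex}}\label{example sec}

Let $n>1$ be a power of $p$, let $\pi\in U(n)$ be the permutation matrix of an $n$--cycle, and put $\sigma=\pi^{n/p}$. For a diagonal matrix $a$, let $N(a)=\prod_{i=0}^{p-1}\sigma^ia\sigma^{-i}$. Let $A$ be the group of diagonal matrices with $a^{p^3}=1$ and $N(a)^{p^2}=1$. Choose a primitive $(p^3n)$th root of unity $\zeta$, and set
$$g=\zeta\pi,\qquad P=\langle A,g\rangle.$$
Then $g$ normalizes $A$, and $g^n=\zeta^n\in A$. So $P/A$ is cyclic of order $n$, and $A$ is the group of all diagonal matrices in $P$.

An element of order $p$ outside $A$ would have the form $ag^{in/p}$, with $a\in A$ and $0<i<p$. But the $p$th power of this element is $N(a)\zeta^{in}$, which has order $p^3$. Hence the diagonal matrices of order dividing $p$ form the unique maximal elementary abelian subgroup $E$ of $P$. It follows that $\delta(P)=n$, $c(P)=1$, and $C_P(E)=A$.

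The group $A$ contains all diagonal matrices of order dividing $p^2$, so it is a product of $n$ cyclic groups of order at least $p^2$. Its type is thus $[2,\dots,2]$, with $e(A)=n$ and $s(A)=2n$. Proposition~\ref{monotone prop} and Lemma~\ref{euler lem} now give $s(P)=2n$, that is, $e(P)=2n-1$. By Theorems~\ref{main thm} and~\ref{p group thm},
$$n=b_0(A)\leq d_0(P)\leq b_0(P)=n.$$

\subsection{Proof of Theorem~\ref{counter thm}}

Let $p=2$, and choose an additive subgroup $A\subset\F_8$ of order $4$. Let $P$ be the group of order $256$ consisting of the matrices
$$\begin{pmatrix}1&a&z\\0&1&b\\0&0&1\end{pmatrix},\qquad a\in A,\quad b,z\in\F_8.$$
Such a matrix squares to $1$ exactly when $ab=0$, and two of them commute exactly when $ab'=a'b$. So the maximal elementary abelian subgroups are the normal subgroups $V_1=\{b=0\}$ and $V_2=\{a=0\}$, of ranks $5$ and $6$. They meet in $C=C(P)$, of rank $3$, and each element of $V_i-C$ has centralizer $V_i$.

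Put $R=H^*(BP)$ and $S_i=H^*(BV_i)$. Consider two maps in $R_{fg}$--$\U$, restriction and the norm map from coinvariants to invariants:
$$\rho:R\ra S_1^P\times S_2^P,\qquad \nu:H_0(P/V_1;S_1)\ra S_1^P.$$

Let $E$ be an elementary abelian subgroup not contained in $C$. It lies in exactly one $V_i$, and $R_E=S_i$ by (T1). By (T2), $(S_{3-i})_E=0$, while $(S_i)_E$ is a product of copies of $S_i$, permuted simply transitively by $P/V_i$. The map from $R_E$ to the factor indexed by the trivial coset is the identity. The exact functor $M\mapsto M_E$ commutes with invariants and coinvariants of finite groups. So $\rho_E$ and $\nu_E$ are isomorphisms.

Thus, if $N$ is the kernel or cokernel of $\rho$ or $\nu$, then $N_E=0$ unless $E\leq C$. By (T3), $N$ has Krull dimension at most $3$. It follows that $\rho$ and $\nu$ induce isomorphisms on $H^5_{\m}$. Since $H^5_{\m}$ is right exact on modules of dimension at most $5$, we conclude that $H^5_{\m}(R)$ has a direct summand
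$$H^5_{\m}(H_0(P/V_1;S_1))\simeq H_0(P/V_1;H^5_{\m}(S_1)).$$
The ring $S_1$ is polynomial on five generators of degree $1$. So $H^{5,-5}_{\m}(S_1)=\F_2$, and the action of $P/V_1$ on it is trivial. Therefore $H^{5,-5}_{\m}(R)\neq 0$. \qed

\end{document}
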